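\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\def\al{\alpha}
\def\o{\omega}
\def\N{\mathbb N}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\cS{\mathcal S}
\def\one{\mathbf 1}
\def\ol{\overline}

\title{The Set of Orders of Accumulation of Entropy on a Choquet Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metrizable Choquet simplex $K$, let $S(K)$ be the set of orders of accumulation of entropy of the dynamical systems whose simplex of invariant measures is affinely homeomorphic to $K$. Burguet and McGoff placed $S(K)$ between two ordinal intervals defined by Cantor--Bendixson ranks. We prove that $S(K)$ always consists of the countable ordinals up to and including some $\sigma(K)\le\o_1$. We then show that, for every prescribed topological type of the pair $(\ex(K),\ol{\ex(K)})$, the ordinal $\sigma(K)$ takes every value between the two bounds, limit ordinals and $\o_1$ included. This determines exactly which sets $S(K)$ are compatible with a given compactification of the ergodic measures. It settles four questions of Burguet and McGoff, three positively and one negatively.
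\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a dynamical system is a continuous map $\varphi$ of a compact metrizable space $X$ with finite topological entropy. Its invariant probability measures form a metrizable Choquet simplex. The entropy structure of the system, introduced by Downarowicz \cite{D}, is an equivalence class of sequences $\H=(h_k)$ of functions on this simplex that increase to the entropy function $h$. It has a representative that is harmonic and has upper semi-continuous differences $h_{k+1}-h_k$ (u.s.c.d.\ for short). Write $\tau_k=h-h_k$, and let a tilde denote the u.s.c.\ envelope, taken to be identically $\infty$ for an unbounded function. The transfinite sequence of $\H$ is given by
\begin{equation}\label{defU}
u_0=0,\qquad u_{\al+1}=\lim_k\widetilde{u_\al+\tau_k},\qquad u_\lambda=\widetilde{\sup_{\al<\lambda}u_\al}\quad(\lambda\text{ a limit}).
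\end{equation}
It becomes constant at a countable ordinal $\al_0(\H)$, the \emph{order of accumulation}. Boyle and Downarowicz \cite{BD} proved that its final value is the residual entropy function of the system. In particular, this value is finite exactly when the system has a symbolic extension.

Burguet and McGoff \cite{BM} showed that every countable ordinal is an order of accumulation of entropy, and McGoff \cite{McG} later realized every countable ordinal on every compact manifold. The paper \cite{BM} also studies how the simplex of invariant measures restricts this ordinal. For a metrizable Choquet simplex $K$, put
\[
S(K)=\{\al_0(\H):\H\text{ is a harmonic, u.s.c.d.\ candidate sequence on }K\}.
\]
By the realization theorem of Downarowicz and Serafin \cite{DS,D}, each such $\H$ is, up to affine homeomorphism, an entropy structure of a minimal homeomorphism of the Cantor set. So $S(K)$ is the set of orders of accumulation of the systems with simplex $K$. The ranks in the next theorem are recalled in Section \ref{secRanks}. As in \cite{BM}, $[0,\o_1]$ stands for the set of countable ordinals. Numbered results of \cite{BM} are quoted from the arXiv version.

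\begin{thm}[{\cite[Theorem 6.5]{BM}}]\label{BMthm}
If $K$ is a metrizable Choquet simplex and $E=\ex(K)$, then
\[
[0,\rho_E(\ol E)]\subset S(K)\subset[0,\rho(\ol E)].
\]
\end{thm}

The two bounds agree if $E$ is compact or uncountable. For the remaining pairs $(E,\ol E)$, \cite[Theorem 6.10]{BM} gives partial converses. If $\ol E$ is countable, then each \emph{successor} $\beta$ between the bounds satisfies $S(K)=[0,\beta]$ for some $K$ with the given pair. If $\ol E$ is uncountable, then for each countable $\beta$ some such $K$ has $S(K)\supset[0,\beta]$. To our knowledge these are the best results to date. They leave the following problems, which are Questions 6.19--6.22 of \cite{BM}.

\begin{ques}\label{BMques}
In (1) and (2), $E$ is a countable Polish space and $\ol E$ is an uncountable metrizable compactification of $E$.
\begin{enumerate}
\item For each countable successor $\beta\ge\rho_E(\ol E)$, is there a simplex $K$ with this pair and with $S(K)=[0,\beta]$?
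\item Is there one for which $S(K)$ contains all countable ordinals?
\item Is $S(K)$ an interval for every $K$?
\item If $S(K)$ is bounded, is it always $[0,\beta]$ with $\beta$ a successor?
\end{enumerate}
\end{ques}

Our first theorem describes $S(K)$ for an arbitrary simplex.

\begin{thm}\label{thmA}
Let $K$ be a metrizable Choquet simplex, and let $\sigma(K)=\sup S(K)$.
\begin{enumerate}
\item $S(K)=[0,\sigma(K)]$.
\item Every ordinal in $S(K)$ is the order of accumulation of a harmonic, u.s.c.d.\ candidate sequence whose transfinite sequence is bounded.
\item A countable ordinal $\beta$ is less than $\sigma(K)$ if and only if there are a harmonic candidate sequence $\H$ on $K$ with $u^\H_\beta$ finite and a compact set $Y\subset\ol{\ex(K)}$ with $\al_0(\H|_Y)>\beta$.
\end{enumerate}
\end{thm}

The second is a full converse to Theorem \ref{BMthm}.

\begin{thm}\label{thmB}
Let $E$ be a non-empty Polish space, let $\ol E$ be a metrizable compactification of $E$, and let $\sigma\le\o_1$. There is a metrizable Choquet simplex $K$ with $(\ex(K),\ol{\ex(K)})$ homeomorphic to $(E,\ol E)$ and with $S(K)=[0,\sigma]$ if and only if
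\[
\rho_E(\ol E)\le\sigma\le\rho(\ol E).
\]
\end{thm}

So parts (1)--(3) of Question \ref{BMques} have positive answers. Part (4) has a negative answer, since every countable limit ordinal occurs as $\sigma(K)$. For example, let $E$ be a countable discrete space compactified by a Cantor set. Then every $\sigma$ with $1\le\sigma\le\o_1$ occurs with this one pair. In particular, a single simplex whose extreme points form a countable discrete set can carry all countable orders of accumulation.

Combining Theorem \ref{thmA} with the theorems of \cite{BD,DS} quoted above gives the following dynamical statement.

\begin{cor}
For a metrizable Choquet simplex $K$ and a countable ordinal $\al$, the following are equivalent:
\begin{enumerate}
\item $\al\le\sigma(K)$;
\item some dynamical system with simplex $K$ has order of accumulation $\al$;
\item some minimal homeomorphism of the Cantor set with simplex $K$ has order of accumulation $\al$ and admits a symbolic extension.
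\end{enumerate}
\end{cor}

Section \ref{secTrees} unfolds a strict inequality $u_\beta(x)<u_{\beta+1}(x)$ into a well-founded tree of points. Such unfoldings are a familiar device for transfinite oscillation indices (compare \cite{R}). The additional work here is to keep different branches from interacting through the ergodic decomposition. Section \ref{secInterval} deduces Theorem \ref{thmA}, and Section \ref{secOptimal} proves Theorem \ref{thmB}. From \cite{BM} we take the Embedding Lemma, the result for Bauer simplices, and some construction techniques that are credited where they are used.

\section{Preliminaries}

\subsection{Cantor--Bendixson Rank}\label{secRanks}

For an ordinal $\theta$, put $\theta^*=\theta$ if $\theta$ is finite and $\theta^*=\theta+1$ otherwise. The derived sets of a space $L$ are written $L'$, $L''$, $L^{(\al)}$. Let $T$ be a non-empty compact metrizable space. If $T$ is countable, then $\rho(T)=\theta^*$, where $\theta$ is the largest ordinal with $T^{(\theta)}\ne\emptyset$. Otherwise $\rho(T)=\o_1$.

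Let $D$ be a dense Polish subspace of $T$. If $D$ is uncountable, then $\rho_D(T)=\o_1$. Suppose that $D$ is countable, hence scattered. Put $\Gamma^0_D=T$, let $\Gamma_D^{\al+1}$ be the set of accumulation points in $T$ of $D\cap\Gamma_D^\al$, and take intersections at limit ordinals. These closed sets decrease and are empty from some countable stage on. Define
\[
r_D(t)=\max\{\al:t\in\Gamma_D^\al\},\qquad \rho_D(T)=(\max r_D)^*.
\]
The function $r_D$ increases with $D$, and $r_D(t)$ depends only on the trace of $D$ on a punctured neighborhood of $t$. The set $\{r_D=0\}$ consists of the isolated points of $T$. No point of $\{r_D=\al\}$ is an accumulation point of $D\cap\{r_D=\al\}$.

\subsection{Candidate Sequences}

A \emph{candidate sequence} on a compact metrizable space $L$ is a non-decreasing sequence $\H=(h_k)$ of non-negative functions, with $h_0=0$, that has a bounded pointwise limit $h$. Its transfinite sequence $u_\al=u_\al^\H$ is defined by \eqref{defU} and depends only on the \emph{tails} $\tau_k=h-h_k$. We write $u_\infty=u_{\al_0(\H)}$, and $\|\cdot\|$ is the supremum norm.

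Each $u_\al$ is either identically $\infty$ or bounded and u.s.c. In the second case we call it \emph{finite}. Then $u_{\al+1}$ is also finite, and
\begin{equation}\label{seq}
u_{\al+1}(x)=\max\Bigl\{\limsup_i\,(u_\al+\tau_{k_i})(x_i): x_i\to x,\ k_i\to\infty\Bigr\}.
\end{equation}
When proving that $\al_0(\H)\le\gamma$, we may always assume that $u_\gamma$ is finite.

Following \cite{Dbook}, a bounded function $w\ge0$ is a \emph{repair function} for $\H$ if
\[
\limsup_i\,(w+\tau_{k_i})(x_i)\le w(x)\quad\text{whenever }x_i\to x\text{ and }k_i\to\infty.
\]
A repair function is u.s.c.\ and dominates every $u_\al$. If $u_\infty$ is finite, it is a repair function. The next statements are routine transfinite inductions, and we often use them without comment.

\begin{fact}\label{facts}
Let $\H$ and $\F$ be candidate sequences on $L$.
\begin{enumerate}
\item If for all $k$ and $\epsilon>0$ there is $j$ with $\tau^\F_j\le\tau^\H_k+\epsilon$, then $u^\F_\al\le u^\H_\al$.
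\item $u_\al^{\H+\F}\le u_\al^\H+u_\al^\F$, and $u_\al^{c\H}=cu_\al^\H$ for $c>0$.
\item If $\pi$ is a continuous map from a compact metrizable space to $L$, then $u_\al^{\H\circ\pi}\le u_\al^\H\circ\pi$. If $\pi$ is onto, then $u_\al^\H(x)$ is the maximum of $u_\al^{\H\circ\pi}$ on $\pi^{-1}(x)$, and therefore $\al_0(\H)\le\al_0(\H\circ\pi)$.
\item If $L_0\subset L$ is clopen and $u^\H_\al$ is finite, then $u_\al^{\H|_{L_0}}=u_\al^\H|_{L_0}$.
\end{enumerate}
\end{fact}

We also use that $\al_0(\H)\le\rho(L)$ when $L$ is countable \cite[Corollary 3.7]{BM}.

\subsection{Choquet Simplices}

We refer to \cite{Ph} for Choquet theory. We write $\M(L)$ for the Borel probability measures on $L$ with the weak* topology. Let $K$ be a metrizable Choquet simplex and $E=\ex(K)$. Each $x\in K$ is the barycenter of a unique probability measure $\P_x$ on $E$. A bounded Borel function $f$ is \emph{harmonic} if $f(x)=\int f\,d\P_x$ for all $x$. For $B\subset E$ we abbreviate $\P_x(B)$ to $x(B)$. If $B$ is finite, then $x\mapsto x(B)$ is affine and u.s.c.

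Let $\H$ be a harmonic candidate sequence on $K$. Then each $u^\H_\al$ is concave. The Embedding Lemma of \cite[Section 3]{BM} states that, if $L$ is the closure of $\{e\in E:h(e)>0\}$, then
\[
u^\H_\al(x)=\max\Bigl\{\int_Lu_\al^{\H|_L}\,d\mu:\mu\in\M(\ol E)\text{ has barycenter }x\Bigr\}.
\]
We use it in the following form.

\begin{lem}\label{embed}
Let $\H$ be a harmonic candidate sequence on $K$. Let $\pi$ be a continuous map from a compact metrizable space to $K$ whose image contains $\{e\in E:h(e)>0\}$. If $\phi\colon K\to[0,\infty)$ is concave and u.s.c.\ and $u_\al^{\H\circ\pi}\le\phi\circ\pi$, then $u_\al^\H\le\phi$. Consequently
\[
\|u_\al^\H\|=\|u_\al^{\H\circ\pi}\|\quad\text{and}\quad\al_0(\H)\le\al_0(\H\circ\pi).
\]
\end{lem}

\begin{proof}
Fact \ref{facts}(3) gives $u_\al^{\H|_L}\le\phi$ on $L$. Now apply the Embedding Lemma and Jensen's inequality. For the two consequences, take $\phi$ constant, and then $\phi=u^\H_\gamma$ with $\gamma=\al_0(\H\circ\pi)$.
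\end{proof}

\section{Basic Constructions}\label{secTrees}

In this section $K$ is a metrizable Choquet simplex whose set of extreme points $E=\{e_1,e_2,\dots\}$ is countably infinite. We fix a compatible metric on $K$ and put $E_k=\{e_1,\dots,e_k\}$.

\subsection{Diagonal Sequences}

For a bounded function $f\colon E\to[0,\infty)$, the \emph{diagonal sequence} $\H_f$ is given by
\[
h_k(x)=\sum_{e\in E_k}f(e)\,x(\{e\}).
\]
It is harmonic and u.s.c.d. We write $u^f_\al$ and $\al_0(f)$ for its transfinite sequence and order of accumulation.

A set $W\subset E$ is \emph{thin on} $L\subset K$ if $\sup_{y\in L}y(W\setminus E_k)\to0$. If $L$ is compact, the values of $f$ on such a set do not affect the transfinite sequence of $\H_f|_L$, by Fact \ref{facts}(1). Finite sets are thin on $K$.

A subset of $K$ is \emph{small} if it lies in the convex hull of a finite set. The tails of a harmonic candidate sequence tend to zero uniformly on small sets.

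If $\H$ is harmonic and $D\subset E$, let $\H^D$ be the harmonic candidate sequence that agrees with $\H$ on $D$ and vanishes on $E\setminus D$.

\begin{lem}\label{local}
Let $\H$ be harmonic with $u^\H_\al\le\kappa<\infty$. Let $b\ge0$ be continuous and affine on $K$, and suppose that $b\ge\delta>0$ on $D$. Then $u_\al^{\H^D}\le\kappa b/\delta$.
\end{lem}

\begin{proof}
Apply Lemma \ref{embed} to $\H^D$, the inclusion of $\{b\ge\delta\}$ in $K$, and $\phi=\kappa b/\delta$.
\end{proof}

\subsection{Trees}

\begin{defn}
A \emph{seed} is a quadruple $(\H,Y,\beta,\xi)$, where $\H$ is a harmonic candidate sequence on $K$ with $u^\H_\beta$ finite, $Y\subset\ol E$ is compact, and $\xi\in Y$ satisfies $u_\beta^{\H|_Y}(\xi)<u_{\beta+1}^{\H|_Y}(\xi)$. We call $\xi$ the \emph{base point}.
\end{defn}

Consider finite words in the alphabet $\N=\{1,2,\dots\}$, and write $r\preceq s$ if $r$ is an initial segment of $s$. Number the words bijectively by integers $\#s\ge0$, so that $r\preceq s$ implies $\#r\le\#s$.

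A \emph{tree} is a non-empty set $\Omega$ of words that is closed under initial segments, has no infinite branch, and contains either all or none of the children $si$ $(i\in\N)$ of each $s\in\Omega$. Nodes without children are \emph{leaves}. The cones $\Omega_s=\{t\in\Omega:s\preceq t\}$ and their complements generate a compact metrizable topology on $\Omega$. The leaves are the isolated points. Any other node $s$ has the neighborhood base $\Omega_s\setminus\bigcup_{i<j}\Omega_{si}$, $j\in\N$.

\begin{lem}[Tree Lemma]\label{tree}
Let $\cS_1,\cS_2,\dots$ be sets of seeds, let $G_n$ be the set of base points of members of $\cS_n$, and let $z\in\bigcap_n\ol{G_n}$. Then there exist
\begin{itemize}
\item seeds $(\H_n,Y_n,\beta_n,\xi_n)\in\cS_n$ and a tree $\Omega$ whose leaves have length at least two,
\item a continuous map $x\colon\Omega\to\ol E$, $s\mapsto x_s$, and a function $g\colon E\to[0,\infty)$,
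\item disjoint finite sets $B_s\subset E$, with $B_\emptyset=\emptyset$ and $B_s=\{x_s\}$ for each leaf $s$,
\end{itemize}
with the properties below. We write
\begin{gather*}
W_s=\bigcup_{t\in\Omega_s}B_t,\qquad A=\{x_s:s\text{ is a leaf}\},\qquad J_n=W_{(n)}\setminus A,\\
\kappa_n=\|u^{\H_n}_{\beta_n+2}\|+\|\lim\H_n\|.
\end{gather*}
\begin{enumerate}
\item $x_t(B_r)\le2^{-\#r}$ whenever $r\not\preceq t$.
\item For $s\ne\emptyset$, the set $W_\emptyset\setminus W_s$ is thin on $\ol{W_s}$. If moreover $s$ is not a leaf, then $W_\emptyset$ is thin on $L_s=\bigcap_j\ol{\bigcup_{i\ge j}W_{si}}$. The set $A$ is thin on each $\ol{J_n}$.
\item There are ordinals $\al_s$, $s\neq\emptyset$, with $\al_{si}<\al_s$ and $\al_{(n)}=\beta_n+1$.
\item $g\le\kappa_n$ on $W_{(n)}$, and $u_\al^{g\one_{J_n}}\le u_\al^{\H_n}$ for all $\al$.
\item Let $C>0$ and $f=(g+C\one_A)\one_{W_{(n)}}$. The transfinite sequence $(w_\al)$ of $\H_f\circ x$ on $\Omega_{(n)}$ satisfies $w_\infty=w_{\beta_n+2}$ and
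\[
\max(C,\|w_{\beta_n}\|)<\|w_{\beta_n+1}\|\le\|w_\infty\|\le C+\kappa_n.
\]
\item Suppose that $G_n\cap U$ is not small for any $n$ and any neighborhood $U$ of $z$. Then we may also require that there be continuous affine functions $a_n$ on $K$ with $a_n(x_s)>0$ for $s\in\Omega_{(n)}$ and $a_n(x_s)<0$ for $s\notin\Omega_{(n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
When we work in $\Omega_{(n)}$, $\tau_k$ denotes the tails of $\H_n$, $v^D_\al$ denotes the transfinite sequence of $\H_n^D|_{Y_n}$, and $v_\al=v_\al^E$.

\smallskip\noindent\emph{Step 1: the requirements.}
We treat the words in the order of their numbers. A non-empty word enters $\Omega$ if its parent has entered and is not a leaf. Besides $x_s$ and $B_s$, each node $s$ receives a point $y_s$, a number $\epsilon_s\in(0,1]$, and a continuous affine function $b_s$ with $b_s(y)\ge y(B_s)$ for all $y\in K$. We always have $y_s=x_s$ unless $s$ is a leaf. Start with $x_\emptyset=z$, $B_\emptyset=\emptyset$, $b_\emptyset=0$ and $\epsilon_\emptyset=1$. For $s\in\Omega_{(n)}$ put
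\[
D_s=\{e\in E: b_r(e)\le2^{-\#r}\text{ for all nodes }r\not\preceq s\text{ with }\#(n)<\#r<\#s\}.
\]
A constant $c_n^-$ will be chosen together with the $n$th seed. We maintain the following conditions.
\begin{itemize}
\item[(a)] $b_r(x_t)<4^{-\#r}\epsilon_t$ if $\#t<\#r$, and $b_r(x_t)<2^{-\#r}$ if $r\not\preceq t$.
\item[(b)] If $s\in\Omega_{(n)}$, then $B_s\subset D_s$, $y_s\in Y_n$, and $v_{\beta_n}(y_s)<c_n^-$.
\item[(c)] If $s\in\Omega_{(n)}$ is not a leaf, then it has an ordinal $0<\al_s\le\beta_n+1$ and a number $c_s\ge0$ with $v_{\al_s}^{D_s}(x_s)>c_s+\kappa_n\epsilon_s$.
\end{itemize}

\smallskip\noindent\emph{Step 2: the inductive step.}
Let $s$ be the next node and $p$ its parent. Choose a finite set $F\subset E$ that contains all earlier sets $B_t$ and satisfies $x_t(E\setminus F)<4^{-\#s}\epsilon_t$ for all earlier $t$. Choose an open neighborhood $U$ of $x_p$ in $K$, of diameter less than $2^{-\#s}$, such that:
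\begin{itemize}
\item $b_r<2^{-\#r}$ on $U$ for all earlier $r\not\preceq p$;
\item each $a_m$ defined so far has constant non-zero sign on $U$;
\item if $p\in\Omega_{(n)}$, then $v_{\beta_n}<c_n^-$ on $U\cap Y_n$.
\end{itemize}

Suppose first that $s=(n)$. Pick a seed in $\cS_n$ with $\xi_n\in U$, and numbers
\[
v_{\beta_n}(\xi_n)<c_n^-<c_s<v_{\beta_n+1}(\xi_n).
\]
Put $x_s=\xi_n$, $\al_s=\beta_n+1$ and $B_s=\emptyset$, and note that $D_s=E$. Under the hypothesis of (6), take $\xi_n$ outside the convex hull of the earlier points $x_t$. Then choose $a_n$ positive at $\xi_n$ and negative at those points.

Now suppose that $p\in\Omega_{(n)}$. Each point of $D_p\setminus D_s$ satisfies $b_r>2^{-\#r}$ for some node $r$ with $\#p<\#r<\#s$. By Fact \ref{facts}, Lemma \ref{local} and (a),
\[
v^{D_p}_{\al_p}(x_p)\le v_{\al_p}^{D_s}(x_p)+\kappa_n\sum_{\#p<\#r<\#s}2^{\#r}b_r(x_p)\le v_{\al_p}^{D_s}(x_p)+\kappa_n\epsilon_p .
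\]
So (c) gives $v_{\al_p}^{D_s}(x_p)>c_p+\delta$ for some $\delta>0$.

If $\al_p$ is a limit, choose $x_s\in U\cap Y_n$ and $\al_s<\al_p$ with $v_{\al_s}^{D_s}(x_s)>c_p$. Put $c_s=c_p$ and $B_s=\emptyset$. This node is not a leaf.

If $\al_p=\gamma+1$, choose $k\ge\#s$ with $\tau_k<\delta$ on $F$. There is $y_s\in U\cap Y_n$ with
\[
v_\gamma^{D_s}(y_s)+\sum_{e\in D_s}\tau_k(e)\,y_s(\{e\})>c_p+\delta .
\]
Hence there is a finite set $B\subset D_s\setminus F$ such that
\[
v_\gamma^{D_s}(y_s)+q_s>c_p,\qquad\text{where }q_s=\sum_{e\in B}\tau_k(e)\,y_s(\{e\}).
\]
There are two possibilities.
\begin{itemize}
\item If $q_s\le c_p$, then $s$ is not a leaf. Put $x_s=y_s$, $B_s=B$, $g=\tau_k$ on $B$, $\al_s=\gamma$ and $c_s=c_p-q_s$.
\item If $q_s>c_p$, then $s$ is a leaf. Since $q_s>0$, the point $y_s\in\ol E$ is not in $F$, so the open set $U\setminus F$ contains an extreme point $x_s$. Put $B_s=\{x_s\}$, $g(x_s)=q_s$ and $\al_s=0$. The choice of $U$ gives $x_s\in D_s$.
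\end{itemize}

For a node that is not a leaf we have obtained $v_{\al_s}^{D_s}(x_s)>c_s\ge0$. Thus $\al_s>0$, and we can choose $\epsilon_s$ so that (c) holds. For a leaf put $\epsilon_s=1$.

It remains to choose $b_s$. The u.s.c.\ affine function $y\mapsto y(B_s)$ is the infimum of its continuous affine majorants. Take a majorant that is very close to it at the average of the earlier points $x_t$. It is then close to it at each of these points, and since $B_s\cap F=\emptyset$, condition (a) holds. This completes the inductive step. Put $g=0$ outside $W_\emptyset$.

\smallskip\noindent\emph{Step 3: properties (1)--(4) and (6).}
The ordinals $\al_s$ decrease along branches, so $\Omega$ is a tree and (3) holds. The points $x_s$ and $y_s$ are within $2^{-\#s}$ of $x_p$, so the maps $x$ and $y$ are continuous. Property (1) follows from (a), and (6) from the choice of $U$.

Let $R\subset\Omega_{(n)}$, and let $r$ be a node with $\#r>\#(n)$ and $R\cap\Omega_r=\emptyset$. We claim that
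\begin{equation}\label{sep}
y(B_r)\le2^{-\#r}\quad\text{for all }y\in\ol{\textstyle\bigcup_{t\in R}B_t}.
\end{equation}
By (b), $b_r\le2^{-\#r}$ at all but finitely many points of the union, and hence at its accumulation points. The points of the union itself are extreme points outside $B_r$. This proves \eqref{sep}. The three statements in (2) follow by taking, respectively:
\begin{itemize}
\item $R=\Omega_s$, with $r$ incomparable to $s$;
\item $R=\bigcup_{i\ge j}\Omega_{si}$, with $r\not\preceq s$ and $j$ large depending on $r$;
\item $R$ the set of non-leaves of $\Omega_{(n)}$, with $r$ a leaf.
\end{itemize}
In each case only finitely many relevant nodes $r$ are left out.

For $s\in\Omega_{(n)}$, the construction gives
\begin{equation}\label{dom}
g\le\tau_{\#s}\text{ on }B_s\ \text{ if $s$ is not a leaf},\qquad g(x_s)\le\tau_{\#s}(y_s)\ \text{ if $s$ is a leaf}.
\end{equation}
So for each $k$ we have $g\le\tau_k$ at all but finitely many points of $J_n$. This and Fact \ref{facts}(1) give (4).

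\smallskip\noindent\emph{Step 4: property (5).}
By (3), $\rho(\Omega_{(n)})\le\beta_n+2$, so $w_\infty=w_{\beta_n+2}$. By (1), $A$ is thin on the set of points $x_t$ with $t$ not a leaf. This has two consequences.

First, the indicator of the set of non-leaves is a repair function for $\H_{\one_A}\circ x$.

Second, fix $k$ and $\epsilon>0$. By \eqref{dom}, for all large $j$ the $j$th tail of the diagonal sequence of $g\one_{W_{(n)}}$ at $x_t$ is at most $\tau_k(y_t)+\epsilon$, for every $t\in\Omega_{(n)}$.

Fact \ref{facts} now gives $w_\al\le v_\al\circ y+C$ for all $\al$. Hence $\|w_{\beta_n}\|\le c_n^-+C$ and $\|w_\infty\|\le\kappa_n+C$.

Finally we prove by induction on $\al_p$ that
\[
w_{\al_p}(p)\ge c_p+C\quad\text{for every non-leaf }p\in\Omega_{(n)}.
\]
The children of $p$ converge to $p$. If $\al_p$ is a limit, the inequality follows from upper semi-continuity. Let $\al_p=\gamma+1$ and fix $k$. All but finitely many children $s$ have $B_s\cap E_k=\emptyset$. For such a child, the $k$th tail of $\H_f$ at $x_s$ equals $q_s+C>c_p+C$ if $s$ is a leaf. Otherwise this tail is at least $q_s$, while $w_\gamma(s)\ge c_p-q_s+C$. So the inequality follows from \eqref{seq}. Taking $p=(n)$ gives $\|w_{\beta_n+1}\|\ge c_{(n)}+C>c_n^-+C$.
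\end{proof}

\begin{lem}[Gluing Lemma]\label{glue}
In the setting of the Tree Lemma, let $s\ne\emptyset$ be a node that is not a leaf. Let $f\ge0$ be bounded and vanish outside $W_s$. Then
\[
\al_0(f)\le\Bigl(\sup_i\al_0(f\one_{W_{si}})\Bigr)+1 .
\]
Consequently, $u_\infty^{g\one_{J_n}}=u_{\beta_n+2}^{g\one_{J_n}}\le\kappa_n$ for every $n$.
\end{lem}

\begin{proof}
Put $f_i=f\one_{W_{si}}$ and $\gamma=\sup_i\al_0(f_i)$. We may assume that $f=0$ on the finite set $B_s$ and that $u^f_{\gamma+1}$ is finite. Consider the compact space
\[
Z=(\{0\}\times L_s)\cup\bigcup_i\bigl(\{1/i\}\times\ol{W_{si}}\bigr)
\]
and its projection $\pi$ to $K$. By property (2), the sequences $\H_f$ and $\H_{f_i}$ have the same transfinite sequence when restricted to $\ol{W_{si}}$. Its final value is at most $u_\infty^{f_i}=u_\gamma^{f_i}\le u_\gamma^f$. Let $w$ equal this final value on the clopen set $\{1/i\}\times\ol{W_{si}}$, and let $w=u^f_{\gamma+1}\circ\pi$ on $\{0\}\times L_s$.

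We check that $w$ is a repair function for $\H_f\circ\pi$. Only the points of $\{0\}\times L_s$ need attention. For sequences outside this set, use $w\le u_\gamma^f\circ\pi$ and \eqref{seq}. For sequences inside it, use that $u^f_{\gamma+1}$ is u.s.c.\ and that the tails tend to zero uniformly on $L_s$, by property (2). Since $w\le u^f_{\gamma+1}\circ\pi$, Lemma \ref{embed} gives $u^f_{\gamma+2}\le u^f_{\gamma+1}$.

A finitely supported function has order of accumulation $0$. So induction on $\al_s$ gives $\al_0(f)\le\al_s+1$ whenever $f$ vanishes outside $W_s$. Together with properties (3) and (4), this proves the last statement.
\end{proof}

\section{Characterization of Orders of Accumulation on Choquet Simplices}\label{secInterval}

In the next two propositions, $K$ is as in Section \ref{secTrees}.

\subsection{Successor Ordinals}

\begin{prop}\label{succ}
If there is a seed $(\H,Y,\beta,\xi)$, then there is a bounded $f\colon E\to[0,\infty)$ with $\al_0(f)=\beta+1$ and $u^f_\infty$ finite.
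\end{prop}

\begin{proof}
Apply the Tree Lemma with $z=\xi$ and with every $\cS_n$ consisting of the given seed. Put $C=\kappa_1$ and $f=(g+C\one_A)\one_{W_{(1)}}$. This function vanishes outside $x(\Omega_{(1)})\cup\ol{J_1}$. Since $A$ is thin on $\ol{J_1}$, the Gluing Lemma shows that the transfinite sequence of $\H_f|_{\ol{J_1}}$ is bounded by $C$. Apply Lemma \ref{embed} to the disjoint union of $\Omega_{(1)}$ and $\ol{J_1}$. Property (5) then gives
\[
\|u^f_\beta\|<\|u^f_{\beta+1}\|\le\|u^f_\infty\|<\infty,
\]
so $\al_0(f)>\beta$.

As $\Omega$ has no infinite branch, some $s\in\Omega_{(1)}$ satisfies $\al_0(f\one_{W_s})>\beta$ while none of its children does. This node is not a leaf. By the Gluing Lemma, $\al_0(f\one_{W_s})=\beta+1$. Thus $f\one_{W_s}$ is the required function.
\end{proof}

\subsection{Limit Ordinals}

We now combine infinitely many trees. The difficulty is that $u_\al$ is concave, so the growth produced by one tree can be hidden by the others. To prevent this, we normalize all trees to the same maximal value and separate them with the functions $a_n$.

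\begin{prop}\label{limit}
If $\lambda\le\sup S(K)$ is a countable limit ordinal, then there is a bounded $f\colon E\to[0,\infty)$ with $\al_0(f)=\lambda$ and $u^f_\infty$ finite.
\end{prop}

\begin{proof}
\emph{Step 1: choice of seeds.}
Let $\lambda_n$ increase strictly to $\lambda$, and let $\cS_n$ be the set of all seeds with $\lambda_n\le\beta<\lambda$. We claim that $G_n$ is not small.

Put $\beta=\lambda_n$, and take a harmonic $\H$ with $\al_0(\H)>\beta+1$. Then $u^\H_{\beta+1}$ is finite. By Lemma \ref{embed}, the transfinite sequence $(v_\al)$ of $\H|_{\ol E}$ has $v_{\beta+2}\ne v_{\beta+1}$. The set $G=\{v_\beta<v_{\beta+1}\}$ is contained in $G_n$, and
\[
v_{\beta+1}+\tau_k\le\max\Bigl(v_\beta+\tau_k,\ v_{\beta+1}+\sup_G\tau_k\Bigr).
\]
If $G$ were small, taking envelopes and letting $k\to\infty$ would give $v_{\beta+2}\le v_{\beta+1}$. This proves the claim.

The sets $G_n$ decrease, and finite unions of small sets are small. By compactness, there is $z\in\ol E$ such that $G_n\cap U$ is not small for any $n$ and any neighborhood $U$ of $z$. Apply the Tree Lemma, including (6).

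\smallskip\noindent\emph{Step 2: normalization.}
Put $C_n=2^n\kappa_n$. Divide $(g+C_n\one_A)\one_{W_{(n)}}$ by the number $\|w_\infty\|\in(C_n,C_n+\kappa_n]$ from property (5), and call the result $f_n$. Let $f=\sum_nf_n$. By property (4) and the Gluing Lemma,
\begin{equation}\label{sizes}
|f-1|\le2^{-n}\text{ on }A\cap W_{(n)},\quad f\le2^{-n}\text{ on }J_n,\quad u_\infty^{f\one_{J_n}}=u_\lambda^{f\one_{J_n}}\le2^{-n}.
\end{equation}
Let $(w^n_\al)$ be the transfinite sequence of $\H_f\circ x$ on $\Omega_{(n)}$. By property (1), we may compute it with $f_n$ in place of $f$. Hence
\[
\|w^n_{\beta_n}\|<\|w^n_\infty\|=1\quad\text{and}\quad w^n_\infty=w^n_\lambda .
\]

Let $\bar w=w_\infty^n$ on $\Omega_{(n)}$ and $\bar w(\emptyset)=1$. We check that $\bar w$ is a repair function for $\H_f\circ x$ on $\Omega$. Only the root needs attention, so let $s_i\in\Omega_{(n_i)}$ with $n_i\to\infty$, and let $k_i\to\infty$. If the $s_i$ are leaves, then $\bar w(s_i)=0$ and $\tau_{k_i}(x_{s_i})\le1+2^{-n_i}$. If they are not leaves, then $\bar w(s_i)\le1$, and $\tau_{k_i}(x_{s_i})\to0$ by \eqref{sizes} and property (1).

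Therefore the transfinite sequence $(w_\al)$ of $\H_f\circ x$ on $\Omega$ is bounded by $\bar w$ and restricts to $w^n_\al$ on $\Omega_{(n)}$. Sequences of leaves tending to the root show that $w_1(\emptyset)\ge1$. So $w_\lambda=w_\infty=\bar w$.

\smallskip\noindent\emph{Step 3: a comparison principle.}
Let $\phi\colon K\to[0,\infty)$ be concave and u.s.c. We claim that
\begin{equation}\label{compare}
w_\al\le\phi\circ x\ \text{ and }\ u_\infty^{f\one_{J_n}}\le\phi\text{ for all }n\quad\Longrightarrow\quad u^f_\al\le\phi .
\end{equation}
Let $f^N$ equal $f$ on $A\cup J_1\cup\dots\cup J_N$ and $0$ elsewhere. For $n\le N$, the functions $f^N$ and $f\one_{J_n}$ differ on a set that is thin on $\ol{J_n}$, by property (2). So Lemma \ref{embed}, applied to the disjoint union of $\Omega,\ol{J_1},\dots,\ol{J_N}$, gives $u_\al^{f^N}\le\phi$. By \eqref{sizes} and Fatou's lemma, $\sum_{n>N}u_\infty^{f\one_{J_n}}$ is a repair function for $\H_{f-f^N}$, and it is at most $2^{-N}$. Thus $u_\al^f\le\phi+2^{-N}$ for every $N$, which proves \eqref{compare}.

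\smallskip\noindent\emph{Step 4: conclusion.}
Taking $\phi=1$ in \eqref{compare} shows that $u^f_\infty\le1$. Taking $\phi=u^f_\lambda$ and $\al=\lambda+1$ shows that $\al_0(f)\le\lambda$.

Fix $n$, and choose $\epsilon>0$ so that $\epsilon a_n\le\min(\frac12,1-\|w^n_{\beta_n}\|)$ on $K$. Since $a_n\circ x<0$ outside $\Omega_{(n)}$, we may apply \eqref{compare} with $\phi=1-\epsilon a_n$ and $\al=\beta_n$. It gives $u^f_{\beta_n}<1$ on $x(\Omega_{(n)})$. But $u^f_\lambda\circ x\ge\bar w$, and $\bar w$ takes the value $1$ on $\Omega_{(n)}$. So $\al_0(f)>\beta_n\ge\lambda_n$ for every $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $E=\ex(K)$. If $\beta<\sigma(K)$, some harmonic $\H$ has $\al_0(\H)>\beta$. Then $u^\H_\beta$ is finite, and $\al_0(\H|_{\ol E})>\beta$ by Lemma \ref{embed}. This is one direction of (3).

If $E$ is finite, all tails tend to zero uniformly and the theorem is trivial. If $E$ is uncountable, then $S(K)=[0,\o_1]$ by Theorem \ref{BMthm}. In this case \cite{BM} realizes each ordinal by embedding in $E$ one of the sequences of \cite[Corollary 4.2]{BM}. Their transfinite sequences are bounded, so the theorem holds.

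Let $E$ be countably infinite. A pair $(\H,Y)$ as in (3) gives a seed with ordinal $\beta$, so $\beta+1\in S(K)$ by Proposition \ref{succ}. This completes the proof of (3). It also shows that every successor ordinal up to $\sigma(K)$ is realized by a diagonal sequence with finite $u_\infty$. Proposition \ref{limit} does the same for countable limit ordinals, and $f=0$ realizes $0$. \qed

\smallskip
We record a special case for later use. Let $Y$ be a countable compact metrizable space and let $p\colon Y\to[0,\infty)$ be bounded. Put $\D_p=(p\one_{F_k})$, where the finite sets $F_k$ increase to $Y$. The transfinite sequence of $\D_p$ does not depend on the choice of these sets.

\begin{cor}\label{weights}
There is $p$ such that $\al_0(\D_p)=\rho(Y)$ and $u_\infty^{\D_p}$ is finite.
\end{cor}

\begin{proof}
For the Bauer simplex $\M(Y)$ we have $S(\M(Y))=[0,\rho(Y)]$ by \cite[Theorem 5.3]{BM}. The preceding proof realizes $\rho(Y)$ by a diagonal sequence with finite $u_\infty$. Restrict it to $Y$ and use Lemma \ref{embed}.
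\end{proof}

\section{Optimality of the Topological Bounds}\label{secOptimal}

This section proves Theorem \ref{thmB}. Necessity is Theorem \ref{BMthm}. If $E$ is uncountable, the two bounds agree, and a simplex with the given pair exists by Choquet's theorem \cite[Theorem 6.8]{BM}. The case of finite $E$ is trivial. So we assume that $E$ is countably infinite. By Theorem \ref{thmA}, it is enough to construct $K$ with $\sigma(K)=\sigma$.

Write $T=\ol E$ and fix a metric on $T$. The set $I$ of isolated points of $T$ is dense and is contained in $E$. Partition it into sets $I_0,I_1,I_2$, each of which accumulates at every point of $T'$. To do so, choose three new isolated points in each member of a countable base that meets $T'$.

\subsection{Stratifications}

A \emph{stratification} of $T$ is a function $r$ from $T$ to the countable ordinals such that every set $\{r\ge\al\}$ is closed. It attains a maximum. Its non-empty level sets, the \emph{strata}, are locally compact. The functions $r_D$ are examples. If $j\colon T\to\{0,\dots,m-1\}$ is u.s.c.\ on each stratum of $r$, then $m\cdot r+j$ is again a stratification. Here the ordinal product satisfies $m\cdot(\lambda+n)=\lambda+mn$ for $\lambda$ a limit and $n$ finite.

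The next lemma is a variant of \cite[Proposition 3.6 and Lemma 6.15]{BM}.

\begin{lem}\label{strat}
Let $r$ be a stratification. Let $\H$ be a candidate sequence on $T$ whose tails tend to zero uniformly on each compact subset of each stratum. If $u_\al$ is finite, then $u_\al(t)\le u_{r(t)^*}(t)$ for all $t$. In particular, $\al_0(\H)\le(\max r)^*$.
\end{lem}

\begin{proof}
We use induction on $\al$. Fix $t$, put $\gamma=r(t)^*$, and assume that $\al>\gamma$. Near $t$ we have $r\le r(t)$, and hence $u_\beta\le u_\gamma$ for all $\beta<\al$. This settles the case of a limit $\al$.

For $\al=\beta+1$, let $t_i\to t$ and $k_i\to\infty$. If all $t_i$ lie in the stratum of $t$, then $\tau_{k_i}(t_i)\to0$. If they all lie in lower strata, then $\gamma$ is a successor and $u_\beta(t_i)\le u_{\gamma-1}(t_i)$. In both cases $\limsup_i(u_\beta+\tau_{k_i})(t_i)\le u_\gamma(t)$.
\end{proof}

\begin{lem}\label{enlarge}
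Let $\theta\ge\max r_E$ be countable, with $T^{(\theta)}\ne\emptyset$. There are a countable Polish set $D$ with $E\subset D\subset T$ and $\max r_D=\theta$, and a compact set $Z\subset D\setminus I_2$ such that $Z^{(\theta)}$ is a single point $z$. If $\theta>\max r_E$, then $r_D<\theta$ on $T\setminus\{z\}$.
\end{lem}

\begin{proof}
We take $D=E\cup C$ with $C$ countable and compact. Then $r_D=r_E$ outside $C$.

If $T$ is countable, let $C$ be a clopen set such that $C^{(\theta)}$ is a single point $z$. On $C$, the function $r_D$ is the usual Cantor--Bendixson rank.

If $T$ is uncountable, then so is some stratum $\{r_E=\al\}$. Write $\theta=\al+\zeta$. The set $\{r_E=\al\}\setminus E$ is uncountable and Polish, so it contains a countable compact set $C$ such that $C^{(\zeta)}$ is a single point $z$. All points of $E$ near $C$ have $r_E<\al$. So near $C$ we have $D\cap\Gamma^\al_D=C$, and on $C$ the function $r_D$ is $\al$ plus the rank in $C$.

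In both cases $r_D(z)=\theta$, and $r_D<\theta$ elsewhere on $C$. It remains to find $Z$. We show by induction on $\al\ge1$ that if $r_D(t)\ge\al$, then every neighborhood of $t$ contains a compact set $Z\subset(D\setminus I_2)\cup\{t\}$ with $Z^{(\al)}=\{t\}$. For $\al=1$, use a sequence in $I_0$. For $\al>1$, let $\al_i\ge1$ equal $\al-1$ if $\al$ is a successor, and increase to $\al$ otherwise. Choose distinct points $t_i\to t$ in $D\setminus\{t\}$ with $r_D(t_i)\ge\al_i$. Take the union of $\{t\}$ with small disjoint sets given by the inductive hypothesis at the points $t_i$.
\end{proof}

\subsection{Construction of Simplices}

We obtain our simplices as quotients of $\M(T)$, following the method of Haydon \cite{Hay} that is also used in \cite[Lemma 6.14]{BM}. For a Borel map $P\colon T\to\M(T)$ and a signed measure $\mu$, write $\mu P=\int P_t\,d\mu(t)$.

\begin{lem}\label{quot}
Let $P\colon T\to\M(T)$ be Borel and injective, with $P_t(E)=1$ for all $t$ and $P_e=\delta_e$ for $e\in E$. Suppose that
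\begin{equation}\label{closed}
t_i\to t\ \text{ and }\ P_{t_i}\to\mu\quad\Longrightarrow\quad\mu P=P_t .
\end{equation}
Then $T$ embeds in a metrizable Choquet simplex $K$ so that $\ex(K)=E$ and $\P_t=P_t$ for $t\in T$.
\end{lem}

\begin{proof}
Suppose that $\mu_i$ are positive measures with $\mu_i\to\mu$ and $\mu_iP\to\nu$. We claim that $\nu P=\mu P$. Push $\mu_i$ forward to the graph of $P$ in $T\times\M(T)$, and let $\eta$ be a limit point of the resulting measures. The first marginal of $\eta$ is $\mu$, and $\nu=\int m\,d\eta(t,m)$. The measure $\eta$ is carried by the closure of the graph, where $mP=P_t$ by \eqref{closed}. This proves the claim.

Let $N=\{\mu\in C(T)^*:\mu P=0\}$, and let $(\mu_i)$ be a bounded sequence in $N$ with weak* limit $\mu$. Along a subsequence, the positive parts $\mu_i^+$, the negative parts $\mu_i^-$, and the measures $\mu_i^+P=\mu_i^-P$ all converge. The claim gives $\mu\in N$. By the Krein--\v Smulian theorem, $N$ is weak* closed.

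So the quotient $C(T)^*/N$ is a Hausdorff locally convex space, which $\mu\mapsto\mu P$ identifies linearly with $\ell^1(E)$. The image $K$ of $\M(T)$ is compact, convex and metrizable, and consists of all probability vectors. It is a base of the lattice cone $\ell^1_+(E)$, hence a simplex, and its extreme points are the point masses. The map $t\mapsto P_t$ is a continuous injection of $T$ into $K$. Finally, the quotient map preserves barycenters, so $\P_t=P_t$.
\end{proof}

\begin{defn}
\emph{Admissible data} consist of:
\begin{itemize}
\item a stratification $r$ that has $I$ as a stratum;
\item a countable set $D$ with $E\subset D\subset T$, such that $D\cap S$ has no accumulation point in $S$ for any stratum $S$;
\item a possibly empty union of strata $V\subset T\setminus D$, partitioned into compact sets $V_m$, each of which is an open subset of a stratum;
\item compact sets $\Lambda_m\subset D\setminus I$ and continuous maps $\Phi_m\colon V_m\to\M(\Lambda_m)$, with $\diam(V_m\cup\Lambda_m)\to0$ if there are infinitely many indices $m$.
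\end{itemize}
\end{defn}

We associate a simplex to such data in three steps. The partition of unity in the first step and the midpoints in the third are adapted from \cite[Section 6.2]{BM}.

\subsubsection{Definition of the measures $R_t$}
Each stratum has a countable base of relatively open sets that have compact closure in the stratum and contain at most one point of $D$. List all these sets. Replace the $i$th set by finitely many relatively open subsets of diameter less than $1/i$ that cover it, and list each new set twice. We get a sequence $(O_j)$ with $\diam O_j\to0$.

If $O_j$ meets $D$, let $d_j$ be the common point. For the other indices, $O_j\subset T'$, and we choose distinct points $d_j\in I_1$ within $1/j$ of $O_j$. Let $\psi_j\colon T\to[0,2^{-j}]$ be positive exactly on $O_j$ and continuous on the stratum containing $O_j$. Put
\[
R_t=\sum_j\psi_j(t)\delta_{d_j}\Big/\sum_j\psi_j(t).
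\]
Then $R$ is norm continuous on each stratum, and $R_d=\delta_d$ for $d\in D$. For $t\notin D$, the measure $R_t$ is carried by $I_1$ together with the points of $D$ in the stratum of $t$. It charges at least two points of $I_1$, and the points of $I_1$ that it charges determine $t$.

\subsubsection{Definition of the measures $Q_t$}
Put
\[
Q_t=\tfrac12\bigl(R_t+\Phi_m(t)\bigr)\ \text{ for }t\in V_m,\qquad Q_t=R_t\ \text{ for }t\notin V .
\]
The map $Q$ is injective, and it is weak* continuous on each stratum. If $t_i\to t$ with $r(t_i)<r(t)$, then each $O_j$ and each $V_m$ contains only finitely many $t_i$, so $Q_{t_i}\to\delta_t$.

\subsubsection{Definition of the measures $P_t$}
To each $d\in D\setminus E$ assign two points $d',d''\in I_2$. Choose them all distinct, with distances from $d$ that tend to zero along an enumeration of $D\setminus E$. Put $\Sigma_d=\frac12(\delta_{d'}+\delta_{d''})$ for these $d$, and $\Sigma_e=\delta_e$ for $e\in E$. Define
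\[
P_t=\sum_{d\in D}Q_t(\{d\})\,\Sigma_d .
\]

\begin{lem}\label{simplex}
The map $P$ satisfies the hypotheses of Lemma \ref{quot}. On the resulting simplex $K$, every harmonic function $\tau$ satisfies $\tau(t)=\int\tau\,dQ_t$ for $t\in T$.
\end{lem}

\begin{proof}
The map $P$ is Borel. If $t\notin I_2$, then $Q_t(I_2)=0$. So $P_t$ determines $Q_t$, and $P_t$ is not a point mass in $I_2$. Thus $P$ is injective. Since $P_d=\Sigma_d$ for $d\in D$, we have $Q_tP=P_t$, which also gives the last statement.

Let $t_i\to t$ and $P_{t_i}\to\mu$. Passing to a subsequence, assume that $Q_{t_i}\to\nu$ with $\nu\in\{Q_t,\delta_t\}$, and that $Q_{t_i}(\{d\})\to c_d$ for each $d$. The measures $\Sigma_d-\delta_d$ tend weak* to zero along an enumeration of $D$. Hence
\[
\mu=\nu+\sum_dc_d(\Sigma_d-\delta_d).
\]
As $(\Sigma_d-\delta_d)P=0$, we get $\mu P=\nu P=P_t$.
\end{proof}

For lower bounds on $\sigma(K)$ we use the following sequences. Let $f\colon D\to[0,\infty)$ be bounded and vanish on $I_2$, and let finite sets $F_k$ increase to $D$. Let $\G_f$ be the harmonic candidate sequence on $K$ with $h_k(x)=\sum_{d\in F_k}f(d)\,x(\supp\Sigma_d)$. Then
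\begin{equation}\label{Gf}
h_k(t)=\sum_{d\in F_k}f(d)\,Q_t(\{d\})\qquad(t\in T\setminus I_2).
\end{equation}

\begin{lem}\label{finite}
Let $Y\subset L\subset T$ be compact sets with $\{f>0\}\subset L$ and $L''\subset Y$. Suppose that $Y$ is empty or that $u_\infty^{\G_f|_Y}$ is finite. Then $u_\infty^{\G_f}$ is finite.
\end{lem}

\begin{proof}
Add to $L$ the points $d',d''$ with $f(d)>0$. This does not change $L'$. The function equal to $u_\infty^{\G_f|_Y}+2\|f\|$ on $Y$, to $\|f\|$ on $L'\setminus Y$, and to $0$ elsewhere is a repair function for $\G_f|_L$. Now apply Lemma \ref{embed}.
\end{proof}

\subsection{Encoding Diagonal Sequences}\label{secCode}

The maps $\Phi_m$ will come from the following observation: after scaling, every $\D_p$ with finite $u_\infty$ can be represented by measures on the fixed space $\o^2+1$.

\begin{lem}\label{nbhd}
Let $Y$ be countable and compact, and suppose that $u=u_\infty^{\D_p}$ is finite. Then the points $y\in Y$ have clopen neighborhoods $N_y$ such that $\sum_yp(y)\one_{N_y}$ is bounded.
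\end{lem}

\begin{proof}
Enumerate $Y=\{y_1,y_2,\dots\}$. Since $u$ is a repair function, we can choose $N_{y_i}$ so that $u+p\le u(y_i)+2^{-i}$ on $N_{y_i}\setminus\{y_i\}$. We also require, for each $j<i$, that $N_{y_i}$ omit $y_j$ and be either contained in or disjoint from $N_{y_j}$. If $j<i$ and these two neighborhoods meet, then
\[
p(y_i)\le u(y_j)-u(y_i)+2^{-j}.
\]
Summing over consecutive neighborhoods that contain a given point gives the bound $\|p\|+\|u\|+1$.
\end{proof}

Suppose now that $\sum_yp(y)\one_{N_y}\le1$ on $Y$. Let $V_0\subset Y$ be compact, and let $\Lambda$ be a copy of $\o^2+1$ with $\Lambda''=\{a\}$. The set $\Lambda\setminus\{a\}$ is a disjoint union of infinitely many clopen copies of $\o+1$. Assign a different copy to each $y\in V_0$, and call its limit point $a_y$. Choose a continuous map $\pi_y$ from $N_y$ into this copy with $\pi_y^{-1}(a_y)=\{y\}$. For $t\in V_0$ put
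\begin{equation}\label{code}
\Phi(t)=(1-\ell(t))\,\delta_a+\sum_{y\in V_0,\ t\in N_y}p(y)\,\delta_{\pi_y(t)},\qquad \ell(t)=\sum_{y\in V_0,\ t\in N_y}p(y).
\end{equation}
For every clopen set $O\subset\Lambda$ that omits $a$, the function $t\mapsto\Phi(t)(O)$ is locally constant. So $\Phi\colon V_0\to\M(\Lambda)$ is continuous. Moreover,
\begin{equation}\label{codeprop}
\Phi(t)\text{ restricted to }\Lambda'\setminus\{a\}\text{ is }p(t)\,\delta_{a_t}.
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}

Let $\rho_E(T)\le\sigma\le\rho(T)$. In each of the three cases below, $K$ is the simplex given by Lemma \ref{simplex} for the data described.

\subsubsection{The case where $\sigma$ is a successor}
Write $\sigma=\theta^*$, and take $D$ and $Z$ from Lemma \ref{enlarge}. Use the data $r=r_D$, $D$ and $V=\emptyset$.

Here $Q=R$ is norm continuous on each stratum. So the tails of any harmonic candidate sequence are continuous on each stratum, and by Dini's theorem Lemma \ref{strat} applies. With Lemma \ref{embed}, this gives $\sigma(K)\le\theta^*$.

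Take $p$ on $Z$ from Corollary \ref{weights}, and extend it by zero to a function $f$ on $D$. By \eqref{Gf}, $\G_f|_Z=\D_p$. By Lemma \ref{finite} with $L=Y=Z$, the function $u_\infty^{\G_f}$ is finite. Theorem \ref{thmA}(3) gives $\sigma(K)\ge\rho(Z)=\theta^*$.

\subsubsection{The case where $\sigma=\o_1$}
Now $T$ is uncountable. In an uncountable stratum of $r_E$, choose a Cantor set $V$ and a copy $\Lambda$ of $\o^2+1$, disjoint from each other and from $E$. Put $D=E\cup\Lambda$ and $r=2\cdot r_D+\one_V$. The set $V$ is a stratum of $r$. Complete the data with a single continuous surjection $\Phi_1\colon V\to\M(\Lambda)$.

Let $\Lambda''=\{a\}$, and let $f$ be twice the indicator of $\Lambda'\setminus\{a\}$. By Lemma \ref{finite} with $L=\Lambda'$ and $Y=\emptyset$, the function $u_\infty^{\G_f}$ is finite. By \eqref{Gf}, $\G_f|_V=\F\circ\Phi_1$, where $\F$ is the sequence on $\M(\Lambda)$ given by
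\[
\mu\mapsto\mu\bigl(F_k\cap\Lambda'\setminus\{a\}\bigr).
\]

Fix $\beta<\o_1$. By Corollary \ref{weights}, there are a countable compact space $Y$ and a function $p$ with $\al_0(\D_p)>\beta$ and $u_\infty^{\D_p}$ finite. Adding to $p$ a positive function that tends to zero along an enumeration of $Y$ does not change the transfinite sequence. So we may assume that $p>0$. After applying Lemma \ref{nbhd} and scaling, formula \eqref{code} with $V_0=Y$ defines $\Phi\colon Y\to\M(\Lambda)$.

By \eqref{codeprop}, $\Phi$ is injective and $\F\circ\Phi=\D_p$. Put $\hat Y=\Phi_1^{-1}(\Phi(Y))$. Fact \ref{facts}(3) gives
\[
\al_0(\G_f|_{\hat Y})\ge\al_0(\F|_{\Phi(Y)})=\al_0(\D_p)>\beta .
\]
By Theorem \ref{thmA}(3), $\sigma(K)>\beta$. The simplex $K$ does not depend on $\beta$, so $\sigma(K)=\o_1$.

\subsubsection{The case where $\sigma$ is a countable limit ordinal $\lambda$}
Here $\max r_E<\lambda$ and $T^{(\lambda)}\ne\emptyset$. Take $Z$ and $z$ from Lemma \ref{enlarge} with $\theta=\lambda$, and replace $Z$ by $Z'$. Then $Z\cap I=\emptyset$, $Z^{(\lambda)}=\{z\}$, and $r_{E\cup Z}<\lambda$ on $T\setminus\{z\}$.

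\smallskip\noindent\emph{The data.}
Put $Y=Z^{(3)}$, $D=E\cup(Z\setminus Y)$ and $V=Y\setminus E$. Let $j=5$ on $E$. Outside $E$, let $j$ take the values $0,1,2,3,4$ on the sets
\[
T\setminus Z,\qquad Z\setminus Z',\qquad Z'\setminus Z'',\qquad Z''\setminus Y,\qquad Y,
\]
respectively. Then $r=6\cdot r_E+j$ is a stratification with $\max r<\lambda$, and $I$ is a stratum. Each stratum is either a discrete subset of $D$ or disjoint from $D$. The set $V$ is the union of the strata on which $j=4$.

These last strata are countable and locally compact. So we can partition them into compact, relatively open sets $V_m$, with diameters tending to zero if there are infinitely many. Every point of $Y$ is a limit of points of $Z''\setminus Y$, and such points have arbitrarily small neighborhoods in $Z$ homeomorphic to $\o^2+1$. So we can choose disjoint copies $\Lambda_m\subset Z\setminus Y$ of $\o^2+1$, with $\Lambda_m$ contained in the $1/m$-neighborhood of $V_m$.

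Partition $Y\setminus\{z\}$ into non-empty compact open sets $Y_n$. Then $\sup_n\rho(Y_n)=\lambda$. By Corollary \ref{weights}, Lemma \ref{nbhd} and scaling, we can choose $p$ and neighborhoods $N_y\subset Y_n$ of the points $y\in Y_n$ so that
\[
\al_0(\D_p|_{Y_n})=\rho(Y_n),\qquad u_\infty^{\D_p|_{Y_n}}\le1,\qquad\sum_{y\in Y_n}p(y)\one_{N_y}\le2^{-n}.
\]
Put $p(z)=0$ and $N_z=Y$. Define $\Phi_m\colon V_m\to\M(\Lambda_m)$ by \eqref{code} with $V_0=V_m$. This completes the data.

\smallskip\noindent\emph{The lower bound.}
Let $f=p$ on $Y\cap E$, let $f(a_y)=2$ for $y\in V$, and let $f=0$ elsewhere on $D$. For $t\in V$, the measure $R_t$ is carried by $I_1$. So \eqref{Gf} and \eqref{codeprop} give $\G_f|_Y=\D_p$.

The function equal to $u_\infty^{\D_p|_{Y_n}}$ on $Y_n$ and to $2$ at $z$ is a repair function for $\D_p$. By Lemma \ref{finite} with $L=Y\cup\bigcup_m\Lambda_m'$, the function $u_\infty^{\G_f}$ is finite. Theorem \ref{thmA}(3), applied to the sets $Y_n$, gives $\sigma(K)\ge\lambda$.

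\smallskip\noindent\emph{The upper bound.}
Let $\H$ be a harmonic candidate sequence on $K$, scaled so that $h\le1$. Let $(v_\al)$ be the transfinite sequence of $\H|_T$. By Lemma \ref{embed}, it suffices to prove that $v_{\lambda+1}=v_\lambda$, assuming that $v_\lambda$ is finite.

First consider the stratification $r_1=2\cdot r_{E\cup Z}+\one_{E\cup Z}$. Each of its strata is either discrete or a stratum of $r$ outside $Z$. On strata of the second kind, $Q=R$ is norm continuous. So Lemma \ref{strat} applies to $r_1$. Since $r_1<\lambda$ on $T\setminus\{z\}$, we get $v_{\lambda+1}=v_\lambda$ on that set.

To treat the point $z$, write $\tau_k=\tau_k^0+\tau_k^1$ on $T$. Here $\tau_k^1=0$ outside $V$, and
\[
\tau^1_k(t)=\frac12\sum_{y\in V_m,\ t\in N_y}p(y)\,\tau_k(\pi_y(t))\qquad(t\in V_m).
\]
By Lemma \ref{simplex} and \eqref{code}, both $(\tau_k^0)$ and $(\tau_k^1)$ decrease to zero. Let $(v^0_\al)$ and $(v^1_\al)$ be their transfinite sequences. On $V_m$ we have
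\[
\tau_k^0(t)\le\int\tau_k\,dR_t+\tau_k(a),\qquad\text{where }\Lambda_m''=\{a\}.
\]
So Lemma \ref{strat} applies to $(\tau_k^0)$ and $r$. As $\max r<\lambda$, it gives $v^0_{\lambda+1}=v^0_\lambda\le v_\lambda$.

It remains to show that $v^1_\al(z)=0$ for all $\al$. Define
\[
w=2^{-n}-\sum_{y\in Y_n}p(y)\Bigl(\one_{N_y}-\frac12\one_{\{y\}}\Bigr)\ \text{ on }Y_n,\qquad w=0\ \text{ outside }\bigcup_nY_n .
\]
Then $w\ge0$, and we claim that $w$ is a repair function for $(\tau^1_k)$. On $Y_n$, the function $w+\tau_k^1$ equals $2^{-n}$ plus one non-positive term for each $y\in Y_n$. Let $t_i\to t$ in $Y_n$ and $k_i\to\infty$. The term of index $y$ in $(w+\tau^1_{k_i})(t_i)$ behaves as follows.
\begin{itemize}
\item If $t\notin N_y$, it is eventually $0$.
\item If $t\in N_y\setminus\{y\}$, it tends to $-p(y)$. Indeed, when $y\in V$ the sequence $\pi_y(t_i)$ is eventually constant, and when $y\notin V$ there is no contribution from $\tau^1_{k_i}$.
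\item If $t=y$, its upper limit is at most $-p(y)/2$. Indeed, for large $i$ it is at most $-p(y)/2$ when $t_i\ne y$, and it is $-p(y)/2+o(1)$ when $t_i=y$.
\end{itemize}
In each case the upper limit is at most the corresponding term of $w(t)$. Fatou's lemma gives the repair inequality for such sequences. All other sequences are covered by the facts that $w+\tau_k^1\le2^{-n}$ on $Y_n$ and that $w+\tau^1_k=0$ outside $\bigcup_nY_n$. This proves the claim.

Hence $v_\al^1(z)\le w(z)=0$ for all $\al$, and
\[
v_{\lambda+1}(z)\le v^0_{\lambda+1}(z)+v^1_{\lambda+1}(z)\le v_\lambda(z).
\]
So $\sigma(K)\le\lambda$. This completes the proof of Theorem \ref{thmB}. \qed

\subsection{Open Questions}

Theorem \ref{thmA} reduces $S(K)$ to the single ordinal $\sigma(K)$. Theorem \ref{thmB} shows that the topology of the pair $(\ex(K),\ol{\ex(K)})$ says nothing about this ordinal beyond Theorem \ref{BMthm}. The description of $\sigma(K)$ in Theorem \ref{thmA}(3) is variational, and we do not have a closed formula for it in terms of the affine structure of $K$.

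\begin{ques}
Can $\sigma(K)$ be computed by a transfinite derivation defined directly from the map $t\mapsto\P_t$ on $\ol{\ex(K)}$, without reference to candidate sequences?
\end{ques}

\end{document}
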